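\documentclass[aps,preprint,showpacs,floatfix]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{$\pi N \to$ Multi-$\pi N$ Scattering Beyond Leading Order in $1/N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the complete $O(1/N_c)$ structure of the partial-wave amplitudes for $\pi N$ scattering into a ground-state baryon and any number of nonstrange mesons, in closed form for all spins. We then construct combinations of measurable partial waves that contain resonances of only one grand spin $K$, up to $O(1/N_c^2)$. The $\eta N$ and mixed-wave $\pi\Delta$ tests used until now have $O(1/N_c)$ errors. We also find every linear relation among the measurable waves that survives the $1/N_c$ corrections. There are two families, and neither involves an $\eta$, $\rho$, $\omega$, or nonresonant multipion final state. Of the three ``gold-plated'' relations in the literature, one holds only after an energy shift by the $\Delta$-$N$ mass difference. The other two fail at $O(1/N_c)$, as the chiral Born amplitude shows explicitly, and only one combination of them survives.
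\end{abstract}

\pacs{11.15.Pg, 13.75.Gx, 14.20.Gk}
\maketitle

\section{Introduction}

Baryon resonances are known to us as poles in partial-wave amplitudes, so any symmetry that organizes them must first organize the amplitudes. Large $N_c$ QCD has such a symmetry. With $N_c=3$, however, its usefulness depends on whether its first correction can be controlled.

The leading order is well understood. Work on chiral solitons~\cite{HEHW,MP,MM} expressed meson-baryon partial waves through reduced amplitudes labeled by a grand spin $K$. This structure is equivalent to the equality $I_t=J_t$ of the isospin and angular momentum exchanged in the $t$ channel. It follows from large $N_c$ counting~\cite{Witten,DJM,KM}, and it places resonances in multiplets of definite $K$~\cite{CL}. Kwee and Lebed~\cite{KL} applied it to multipion production through two-body intermediate states. They tabulated the leading amplitudes up to spin $\frac52$, and assigned values of $K$ using the $\eta N$ and mixed-wave $\pi\Delta$ channels, each of which contains a single $K$ at that order~\cite{CLdec}. Several assignments remained open. For the $N(1720)$, for example, the observed $\eta N$ signal could be either a leading effect or a $1/N_c$ correction.

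The existing treatment of the corrections adds amplitudes with $|I_t-J_t|=1$. It was introduced by Cohen, Dakin, Nellore, and Lebed~\cite{CDNL} and extended to mesons with spin in Ref.~\cite{KL2}. Its main predictions are three ``gold-plated'' relations among $\pi N\to\pi N$ and $\pi N\to\pi\Delta$ waves, stated to hold up to $O(1/N_c^2)$.

In this paper we carry the program of Ref.~\cite{KL} through the next order, with three results. Equation~(\ref{master}) gives the full amplitude through $O(1/N_c)$, for every spin and every meson final state, resonant or not. Equations~(\ref{proj}), (\ref{filter}), and (\ref{filtermix}) invert it, and so identify $K$ with errors of $O(1/N_c^2)$. Equations~(\ref{G1}) and (\ref{G2}) are the complete list of gold-plated relations. This list differs from that of Ref.~\cite{CDNL} because some $1/N_c$ corrections have $I_t=J_t$ and still cannot be absorbed into the leading amplitudes.

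Three limitations should be stated at the outset. First, like the works just cited, we assume the standard large $N_c$ counting rules and treat the $\Delta$ and the narrow mesons as stable. Second, the expansion applies at an $O(N_c^0)$ distance from thresholds and poles, and its $1/N_c^2$ terms need not be numerically small. Third, our results are analytic; we make no fit to data.

Section~\ref{group} derives the amplitude formula and its consequence for poles. In Sec.~\ref{tables} we specialize to a nucleon target and obtain the projections and relations. Section~\ref{phenom} examines the individual final states, and Sec.~\ref{concl} compares with earlier work.

\section{Group Theory Preliminaries}\label{group}

A channel consists of a ground-state baryon with spin $=$ isospin $R$ and a meson state $\alpha$. The latter has total isospin $i$ and total angular momentum $j$, orbital motion included; for one pion, $i=1$ and $j=L$. The label $\alpha$ also specifies the species, any intermediate couplings, and the fractions in which several mesons share the kinetic energy. Producing $n$ mesons costs an overall factor $N_c^{(1-n)/2}$~\cite{Witten,LL}, which we leave implicit. The total energy, isospin, and spin are $W$, $I$, and $J$. We write $V_J$ for the spin-$J$ representation and $[J]=2J+1$.

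Besides rotational, isospin, parity, and time-reversal invariance, we assume two counting rules~\cite{DJM,KM}.
\begin{itemize}
\item[(A)] At fixed energy $\epsilon=W-M_R$ above the initial baryon mass, the amplitude between two meson states is an operator on the baryon. It has an expansion in monomials of $G^{ka}/N_c$, $J_B^k/N_c$, $I_B^a/N_c$, and $1/N_c$, with $O(1)$ coefficients smooth in $\epsilon$. Here $G$, $J_B$, and $I_B$ are the SU(4) generators.
\item[(B)] $M_R/N_c$ has an expansion in $R(R+1)/N_c^2$ and $1/N_c$. In particular, $\delta\equiv M_\Delta-M_N=O(1/N_c)$.
\end{itemize}
Rule (A) refers to $\epsilon$ because this is the energy supplied by the meson. At fixed $W$ the meson momentum would itself depend on the baryon.

Represent the baryons by the rotation matrices $\sqrt{[R]}\,D^R(g)$, $g\in$ SU(2). Spin and isospin act by right and left multiplication, so ${\bf J}_B$ and ${\bf I}_B$ are first-order differential operators. Let $X^{ka}(g)$ be the spin-1 rotation matrix, with $X^{ka}(1)=\delta^{ka}$. Up to a phase convention (see, e.g., Ref.~\cite{GWW}),
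\begin{equation}
\langle R'|G^{ka}|R\rangle=\tfrac14\sqrt{(N_c+2)^2-\big(R'(R'+1)-R(R+1)\big)^2}\;\langle R'|X^{ka}|R\rangle .
\end{equation}
Each power of $R'(R'+1)-R(R+1)$ is a commutator with ${\bf J}_B^2$, which raises the order of a differential operator by at most one. Rule (A) therefore says that {\em the coefficient of $1/N_c^n$ is a differential operator of order at most $n$}. Conversely, it allows every invariant first-order operator at $O(1/N_c)$.

Unitarity and time reversal compare channels at equal $W$, not equal $\epsilon$. To reconcile the two, we evaluate all amplitudes of total isospin $I$ at
\begin{equation}
W_I=W+M_I-M_N,\qquad\mbox{so that}\qquad W_{1/2}=W,\quad W_{3/2}=W+\delta , \label{shift}
\end{equation}
where $M_I$ is the ground-state mass for $R=I$. Then $\epsilon=W-M_N+(M_I-M_R)$. By (B), $M_I-M_R$ equals
\[
\frac{I(I+1)-R(R+1)}{N_c}=\frac{2\,{\bf I}_B\cdot{\bf i}+i(i+1)}{N_c}
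\]
times a series in $I(I+1)/N_c^2$, $R(R+1)/N_c^2$, and $1/N_c$. Every derivative here comes with a factor $1/N_c$. Taylor expansion in $M_I-M_R$, in either direction, thus preserves the italicized property. {\em The convention (\ref{shift}) is understood from now on.}

A multiplet of total $(I,J)$ is a family of wave functions $\Psi_v(g)$, linear in $v\in V_J\otimes V_I$, with values in the meson space. Rotations and isorotations carry $g=1$ to any other point, and the subgroup that fixes $g=1$ is generated by ${\bf K}={\bf J}+{\bf I}$. The multiplet is therefore equivalent to the single $K$-invariant map $\phi:v\mapsto\Psi_v(1)$, with norm ${\rm Tr}\,\phi^\dagger\phi$. Two orthonormal bases of such maps are
\begin{equation}
\phi_{K\alpha}=\frac{1}{\sqrt{[K]}}\sum_m|\alpha;(ji)Km\rangle\langle(JI)Km| ,\qquad
\phi_{R\alpha}=\frac{[R]}{\sqrt{[I][J]}}\,\langle0|\,C_J\otimes C_I . \label{bases}
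\end{equation}
The second is the physical basis. In it, $C_J:V_J\to V_R\otimes V_j$ and $C_I:V_I\to V_R\otimes V_i$ are the Clebsch-Gordan embeddings, and $\langle0|$ couples the baryon spin and isospin to zero. The overlap of the two bases is a $9j$ symbol with one vanishing entry, which gives the orthogonal matrix
\begin{equation}
U^{IJ}_{RK}(\alpha)=(-1)^{J+i+R+K}\sqrt{[R][K]}\,
\begin{Bmatrix}K&I&J\\R&j&i\end{Bmatrix}. \label{U}
\end{equation}
The physical partial waves are then
\begin{equation}
S^{IJ}_{R'\alpha',R\alpha}=\sum_{K,K'}U^{IJ}_{R'K'}(\alpha')\,\big({\cal S}^{IJ}_{K'K}\big)_{\alpha'\alpha}\,U^{IJ}_{RK}(\alpha). \label{phys}
\end{equation}
For a meson with spin, the channel-spin basis of Ref.~\cite{KL} is reached by one further $6j$ recoupling~\cite{KL2}.

The three $I_B^a$ span the derivatives at every point of SU(2). Write an operator of order $n$ as a polynomial in them, substitute ${\bf I}_B={\bf I}-{\bf i}$, and set $g=1$. The operator becomes a sum of terms $\phi\mapsto h\,\phi\,I^{a_1}\cdots I^{a_p}$ with $p\le n$, where $h$ acts on the mesons and does not depend on $I$ or $J$. Since ${\bf I}$ is a vector under ${\bf K}$, we find
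\begin{equation}
{\cal S}^{IJ}_{K'K}=O\big(1/N_c^{|K-K'|}\big). \label{dK}
\end{equation}
Through first order the action is
\begin{equation}
S\phi=\tau\,\phi+\frac{1}{N_c}\,h^a\phi\,I^a+O(1/N_c^2). \label{action}
\end{equation}
Averaging over $K$ rotations leaves this action unchanged, so we may take $\tau$ to be a scalar and ${\bf h}$ a vector. The matrix elements of ${\bf I}$ between the states $|(JI)Km\rangle$ are~\cite{Edmonds}
\[
\langle Km|I^3|Km\rangle=-\frac{m\,x_K}{2K(K+1)},\qquad
\langle K-1,m|I^3|Km\rangle=-\frac{y_K}{2K}\sqrt{\frac{K^2-m^2}{4K^2-1}},
\]
the first being zero for $K=0$, where
\begin{eqnarray}
x_K&=&J(J+1)-I(I+1)-K(K+1),\nonumber\\
y_K&=&\sqrt{\big(K^2-(J-I)^2\big)\big((J+I+1)^2-K^2\big)} .
\end{eqnarray}
Applying the Wigner-Eckart theorem to Eq.~(\ref{action}), and absorbing factors independent of $I$ and $J$, we obtain
\begin{equation}
{\cal S}^{IJ}_{K'K}=\delta_{K'K}\Big(\tau_K+\frac{x_K}{N_c}\,\beta_K\Big)
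+\delta_{|K'-K|,1}\,\frac{y_{\max(K,K')}}{N_c}\,\gamma_{K'K}+O(1/N_c^2). \label{master}
\end{equation}
The reduced amplitudes $\tau$, $\beta$, and $\gamma$ are matrices in $\alpha',\alpha$, independent of $I$, $J$, $R$, and $R'$. Time reversal makes $S^{IJ}$ symmetric, so $\tau_K$ and $\beta_K$ are symmetric and $\gamma_{KK'}=\gamma_{K'K}^T$. Keeping only $\tau$ returns the formula of Refs.~\cite{MP,MM,KL}.

For $I=\frac12$ one has $x_K=K$ at $J=K+\frac12$ and $x_K=-K-1$ at $J=K-\frac12$. We may therefore define $\tau_K$ to all orders by
\begin{equation}
\tau_K\equiv\frac{1}{2[K]}\sum_{J=K\pm1/2}[J]\;{\cal S}^{1/2,J}_{KK}. \label{taudef}
\end{equation}
This is a weighted average of blocks of unitary matrices. Hence, summing over any set of open channels,
\begin{equation}
\sum_{\alpha'}\big|(\tau_K)_{\alpha'\alpha}\big|^2\le1 . \label{unit}
\end{equation}

Now consider an isolated resonance multiplet of grand spin $K_0$. By this we mean that the leading amplitude has a pole in $\tau_{K_0}$ alone, and that the expansion holds uniformly on a fixed circle around it. Inside the circle, the only singularity is one simple pole, with factorized residue $Z$, in each $(I,J)$ that contains $K_0$. Integrating around the circle shows that $Z$ obeys Eq.~(\ref{dK}), and that some element $Z_{K_0\mu,K_0\nu}$ has a nonzero limit. Factorization then gives
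\begin{equation}
Z_{K\alpha',K\alpha}=\frac{Z_{K\alpha',K_0\nu}\,Z_{K_0\mu,K\alpha}}{Z_{K_0\mu,K_0\nu}}=O\big(1/N_c^{2|K-K_0|}\big). \label{pure}
\end{equation}
Thus {\em a resonance with $K_0\neq K$ enters $\tau_K$ only at $O(1/N_c^2)$}. In contrast, it can enter $\gamma_{KK_0}$ at full strength, which is why the leading-order tests of $K$ have $O(1/N_c)$ errors. The definition (\ref{taudef}) involves scattering from a $\Delta$ target. We show next that nucleon targets suffice.

\section{Amplitude Tables}\label{tables}

Let the initial state be $\pi N$ in wave $L$, and put $u^{IJ}_K=U^{IJ}_{1/2,K}$ for this state. These coefficients appear in Table~\ref{t1}. For $\pi\Delta$ in the same wave, Eq.~(\ref{U}) gives
\begin{equation}
U_{3/2,K}=-\frac{3\lambda_K+st}{\nu}\,u_K . \label{v}
\end{equation}
Here $s$, $t$, and $\nu>0$ are listed in the table, and $\lambda_K$ is the eigenvalue of ${\bf L}\cdot{\bf i}$. With $\Lambda=L(L+1)$ and $q_K=6\lambda_K^2+3\lambda_K-4\Lambda$, the values for $K=L-1,\,L,\,L+1$ are
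\begin{eqnarray}
\lambda_K&=&-(L+1),\quad -1,\quad L,\nonumber\\
q_K&=&(L+1)(2L+3),\quad -(2L-1)(2L+3),\quad L(2L-1).
\end{eqnarray}

\begin{table}
\caption{Coefficients for a $\pi N$ state with $L\ge1$. For $L=0$, only $J=\frac12$ and $K=1$ occur, with $u_1^2=1$.\label{t1}}
\begin{tabular}{ccccc}
$(I,J)$ & $(\frac12,L-\frac12)$ & $(\frac12,L+\frac12)$ & $(\frac32,L-\frac12)$ & $(\frac32,L+\frac12)$\\
\hline\hline
$u_{L-1}^2$ & $\frac{2L-1}{3L}$ & $0$ & $\frac{(L-1)(2L-1)}{6L(2L+1)}$ & $\frac{2L-1}{2(2L+1)}$\\
$u_L^2$ & $\frac{L+1}{3L}$ & $\frac{L}{3(L+1)}$ & $\frac{2L-1}{6L}$ & $\frac{2L+3}{6(L+1)}$\\
$u_{L+1}^2$ & $0$ & $\frac{2L+3}{3(L+1)}$ & $\frac{2L+3}{2(2L+1)}$ & $\frac{(L+2)(2L+3)}{6(L+1)(2L+1)}$\\
sign of $u_K$ & $+$ & $-$ & $+$ & $+$\\
\hline
$s$ & $-L-1$ & $L$ & $-L-1$ & $L$\\
$t$ & $-2$ & $-2$ & $1$ & $1$\\
$\nu^2$ & $(L+1)(2L-1)$ & $L(2L+3)$ & $\frac52(L+1)(2L-1)$ & $\frac52L(2L+3)$\\
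\hline
\end{tabular}
\end{table}

\subsection{Projection onto one $K$}

For every final meson state $\alpha'$, and each $K$ contained in the initial wave,
\begin{equation}
(\tau_K)_{\alpha',\pi L}=\frac{1}{2[K]}\sum_{I,J}e_I\,[J]\,u^{IJ}_K\sum_{R'}U^{IJ}_{R'K}(\alpha')\,S^{IJ}_{R'\alpha',\,\pi N}+O(1/N_c^2), \label{proj}
\end{equation}
where $e_{1/2}=5$ and $e_{3/2}=-2$.

To prove this, let $\phi$ be the $\pi N$ map of Eq.~(\ref{bases}) and let ${\cal O}$ act on $V_I$. The completeness relation $\sum_JC_JC_J^\dagger=1$ gives
\[
\sum_J[J]\,\phi\,{\cal O}\,\phi^\dagger=\frac{2}{[I]}\,{\rm tr}_N\big(C_I\,{\cal O}\,C_I^\dagger\big),
\]
where the trace is over the nucleon isospin. For ${\cal O}=1$ the right side equals $\frac23$. For ${\cal O}=I^a$ it is proportional to $i^a$, and contraction with $i^a$ shows that it equals $\frac13({\bf I}\cdot{\bf i})\,i^a$. Here ${\bf I}\cdot{\bf i}=1$ for $I=\frac12$ and $\frac52$ for $I=\frac32$. By Eq.~(\ref{action}),
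\[
\sum_J[J]\,(S\phi)\,\phi^\dagger=\frac23\,\tau+\frac{{\bf I}\cdot{\bf i}}{3N_c}\;{\bf h}\cdot{\bf i}+O(1/N_c^2).
\]
The sum over $I$ with weights $e_I$ cancels the second term and leaves $2\tau$. Its components in the $K$ basis are Eq.~(\ref{proj}).

The sum in Eq.~(\ref{proj}) can include baryons with $R'\ge\frac52$, which are not available at $N_c=3$. They never occur for isoscalar $\alpha'$. For a final pion they can be eliminated by time reversal, as we show below.

\subsection{Counting the corrections}

Classify the baryon operators of order at most one by their tensor type $(I_t,J_t)$. Such a tensor is fixed by its coefficients at $g=1$. The term without a derivative is a $K$ scalar in $V_{I_t}\otimes V_{J_t}$, and the derivative term is a $K$ vector. There is consequently one operator of type $(0,0)$, one of each type with $|I_t-J_t|=1$, and {\em two} of each type $(l,l)$ with $l\ge1$:
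\begin{equation}
X^{(l)}\qquad\mbox{and}\qquad[{\bf J}_B^2,X^{(l)}] , \label{comm}
\end{equation}
where $X^{(l)}$ is the spin-$l$ rotation matrix. The commutators are absent from Eq.~(2.6) of Ref.~\cite{CDNL}.

A first-order operator that annihilates the nucleon must vanish. Indeed, the four nucleon wave functions span the coordinates $z_\mu$ of the unit sphere SU(2) $\subset R^4$. Write the operator as $f+V$, with $V$ a tangent vector field. Contracting $(f+V)z_\mu=0$ with $z_\mu$ gives $f=0$, and then $V=0$.

Types $(0,0)$, $(0,1)$, and $(1,0)$ take $N$ only to $N$, while $(1,2)$ and $(2,1)$ take it only to $\Delta$. These five matrix elements are therefore nonzero. The two operators of type $(l,l)$ take $N$ to the two baryons $R'=l\pm\frac12$, so those two matrix elements are independent. We have now accounted for all four tensors possible in $N\to N$ and all four in $N\to\Delta$. Each multiplies an arbitrary meson tensor.

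It follows that the $O(1/N_c)$ corrections to $\pi N\to\alpha'N$ and $\pi N\to\alpha'\Delta$ are arbitrary, except for the effect of time reversal. If $\alpha'$ is not a single pion, time reversal merely fixes the inverse reaction. Hence {\em no gold-plated relation involves any meson final state other than a single pion}. Here a gold-plated relation is a constant linear combination of these waves that is $O(1/N_c^2)$ for all amplitudes obeying our assumptions. Unitarity adds no such relation: for any real symmetric $H$ of the allowed form, $e^{i\xi H}$ is unitary and of the allowed form, and a linear relation can be differentiated at $\xi=0$.

For a single final pion, $I_t\le2$, and parity and angular momentum require $L'=L$ or $L\pm2$. Different pairs $\{L,L'\}$ are independent. The operator of type $(2,3)$ cannot take $N$ to $N$ or $\Delta$. It does not contribute to $\tau$ either, since a rank-3 orbital tensor cannot form a $K$ scalar with pion isospin matrices, whose rank is at most 2. We may therefore omit it.

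\subsection{Unmixed waves}

Let $L'=L\ge1$. Nine operators remain. Transposition preserves the tensor type, and the two commutators (\ref{comm}) give antisymmetric matrices, so time reversal leaves at most seven. Define
\[
Y=L^kX^{ka}i^a,\qquad Q=6Y^2+3Y-4\Lambda,\qquad \Sigma=2\,{\bf J}_B\cdot{\bf L},\qquad T=2\,{\bf I}_B\cdot{\bf i}.
\]
We trade the eight measurable waves for eight coefficients, labeled by $2I=1,3$:
\begin{equation}
S^{IJ}_{\pi N}=a_{2I}+s\,b_{2I},\qquad S^{IJ}_{\pi\Delta}=\nu\,\big(c_{2I}+(1-2s)\,d_{2I}\big). \label{abcd}
\end{equation}
This is only a change of variables, since $s$ takes two values for each $I$.

Table~\ref{t2} lists these coefficients for seven symmetric operators. The rows for $Y$ and $Q$ follow from Table~\ref{t1} and Eq.~(\ref{v}) with $\tau_K=\lambda_K$ and $q_K$. In particular, $Y$ has $N\to N$ element $-st/3$ and $N\to\Delta$ element $-\nu/3$. The other rows follow because $\Sigma$ and $T$ are diagonal, with values $s,t$ on $N$ and $s-3,t-3$ on $\Delta$, and because $s^2=\Lambda-s$. To find the last column, set $g=1$ and ${\bf I}=0$ as in Eq.~(\ref{action}); this replaces $X$ by $1$, ${\bf I}_B$ by $-{\bf i}$, and ${\bf J}_B$ by ${\bf i}$.

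\begin{table}
\caption{A basis for the unmixed pion amplitudes through $O(1/N_c)$. Only $1$, $Y$, and $Q$ occur at leading order.\label{t2}}
\begin{tabular}{c|cccccccc|c}
 & $a_1$ & $a_3$ & $b_1$ & $b_3$ & $c_1$ & $c_3$ & $d_1$ & $d_3$ & $\tau_K$\\
\hline\hline
$1$ & $1$ & $1$ & 0 & 0 & 0 & 0 & 0 & 0 & $1$\\
$T$ & $-2$ & $1$ & 0 & 0 & 0 & 0 & 0 & 0 & $-4$\\
$\Sigma$ & 0 & 0 & $1$ & $1$ & 0 & 0 & 0 & 0 & $2\lambda_K$\\
$Y$ & 0 & 0 & $\frac23$ & $-\frac13$ & $-\frac13$ & $-\frac13$ & 0 & 0 & $\lambda_K$\\
$\{T,Y\}$ & 0 & 0 & $-\frac83$ & $-\frac23$ & $\frac73$ & $\frac13$ & 0 & 0 & $-8\lambda_K$\\
$Q$ & 0 & 0 & 0 & 0 & 0 & 0 & $1$ & $-\frac15$ & $q_K$\\
$\{\Sigma,Y\}$ & $\frac43\Lambda$ & $-\frac23\Lambda$ & $-\frac43$ & $\frac23$ & $\frac23$ & $\frac23$ & $\frac13$ & $\frac13$ & $4\lambda_K^2$\\
\hline
\end{tabular}
\end{table}

The seven rows are independent, as one sees by examining the $d$ columns, then the $c$ columns, and then the rest. They therefore form a basis, and the eight waves obey exactly one relation. Every row satisfies both
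\begin{equation}
2(b_1-b_3)+c_1+5c_3=O(1/N_c^2) \label{G1}
\end{equation}
and
\begin{equation}
\tau_K^{LL}=\frac{5a_1-2a_3}{3}+\lambda_K\,\frac{5b_1+b_3-5c_1+5c_3}{3}+q_K\,\frac{7d_1+5d_3}{6}+O(1/N_c^2) \label{filter}
\end{equation}
with no remainder, which proves the two equations. Equation~(\ref{filter}) isolates all three values of $K$ using only $\pi N$ and $\pi\Delta$ final states. It is unique up to adding a multiple of Eq.~(\ref{G1}).

For $L=L'=0$ the operators are $1$ and $T$. There is no relation, and $\tau_1^{00}=(5S_{11}-2S_{31})/3+O(1/N_c^2)$ in the usual notation $L_{2I,2J}$.

\subsection{Mixed waves}

For each $K\ge1$ there are four $\pi N\to\pi\Delta$ waves that connect $L=K-1$ with $L=K+1$. We remove their leading coefficients by writing
\begin{equation}
S^{I,K-1/2}_{K-1\to K+1}=-\kappa_{2I}\sqrt{\frac{[K]}{3K}}\;m^\uparrow_{2I},\qquad
S^{I,K+1/2}_{K+1\to K-1}=\kappa_{2I}\sqrt{\frac{[K]}{3(K+1)}}\;m^\downarrow_{2I},
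\end{equation}
with $\kappa_1=1$ and $\kappa_3=-1/\sqrt{10}$. At leading order each $m$ equals $\tau_K^{K+1,K-1}$.

The transition $K-1\to K+1$ requires $J_t\ge2$. This leaves two operators of type $(2,2)$ and one of type $(1,2)$, and time reversal fixes the opposite transition. Let $F$ be the symmetric leading operator with $\tau=1$, and let $F'$ be the antisymmetric one obtained by reversing the sign of its $K+1\to K-1$ block. Three independent symmetric operators are then
\[
\begin{array}{c|cccc|c}
 & m_1^\uparrow & m_1^\downarrow & m_3^\uparrow & m_3^\downarrow & \tau\\ \hline
F & 1&1&1&1&1\\
\{T,F\} & -7&-7&-1&-1&-8\\
{}[{\bf J}_B^2,F'] & 3&-3&3&-3&0
\end{array}
\]
The commutator is allowed here because $F'$ is antisymmetric. We read off exactly one relation, together with the projection:
\begin{eqnarray}
m_1^\uparrow-m_1^\downarrow&=&m_3^\uparrow-m_3^\downarrow+O(1/N_c^2), \label{G2}\\
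\tau_K^{K+1,K-1}&=&\tfrac{7}{12}\big(m_1^\uparrow+m_1^\downarrow\big)-\tfrac1{12}\big(m_3^\uparrow+m_3^\downarrow\big)+O(1/N_c^2). \label{filtermix}
\end{eqnarray}
All final states have now been treated. {\em Every gold-plated relation is a linear combination of Eq.~(\ref{G1}) for $L\ge1$ and Eq.~(\ref{G2}) for $K\ge1$.}

\section{Phenomenological Consequences}\label{phenom}

By Eqs.~(\ref{unit}) and (\ref{pure}), each projection obeys the unitarity bound and contains only its own $K$, in both cases up to $O(1/N_c^2)$. The unwanted poles of the separate waves lie at slightly different positions. Their contributions cancel to this accuracy at an $O(N_c^0)$ distance, and in particular on the real axis for widths of natural size. We now take the final states in turn.

\begin{enumerate}

\item {\bf Unmixed $\bm{\pi N}$ and $\bm{\pi\Delta}$}: In Ref.~\cite{KL} the $N(1440)$ is assigned $K=0$ because it shows no $\eta N$ decay. Equation~(\ref{filter}) supplies a direct test:
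\begin{eqnarray}
\tau_0^{11}&=&\frac{5P_{11}^{\pi N}-2P_{33}^{\pi N}}{3}\nonumber\\
&&+\frac56\left[\frac{3P_{11}^{\pi\Delta}}{\sqrt2}+\frac{P_{13}^{\pi\Delta}+P_{31}^{\pi\Delta}}{\sqrt5}-\sqrt2\,P_{33}^{\pi\Delta}\right]+O(1/N_c^2).
\end{eqnarray}
The same eight waves give $\tau_1^{11}$ and $\tau_2^{11}$, which distinguish the two assignments left open for the $N(1720)$.

Equation~(\ref{G1}) has the same coefficients as Eq.~(3.1) of Ref.~\cite{CDNL}, but its $I=\frac32$ waves are evaluated at $W+\delta$. At leading order $b_3=c_3=-(b_1-b_3)/3$. If all eight waves are taken at a common $W$, the relation therefore becomes
\begin{equation}
2(b_1-b_3)+c_1+5c_3=\delta\,\frac{d}{dW}(b_1-b_3)+O(1/N_c^2).
\end{equation}
The new term is $O(1/N_c)$ and contains no free parameter.

\item {\bf Mixed-wave $\bm{\pi\Delta}$}: For $K=1$, Eq.~(\ref{G2}) reads
\begin{equation}
\big(SD_{11}+\sqrt2\,DS_{13}\big)+\sqrt{10}\,\big(SD_{31}+\sqrt2\,DS_{33}\big)=O(1/N_c^2). \label{SD}
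\end{equation}
Equations~(3.2) and (3.3) of Ref.~\cite{CDNL} state that $m^\uparrow_{2I}-m^\downarrow_{2I}=O(1/N_c^2)$, so that each parenthesis vanishes separately to this accuracy. We have seen that the counting rules do not imply this. The chiral expansion provides an explicit counterexample.

Let $({\bf k},E)$ and $({\bf k}',E')$ be the center-of-mass momenta and energies of the pions, with isospin indices $a$ and $b$, and let $M$ be the baryon mass. By Galilean invariance the absorption vertex is proportional to $X^{la}({\bf k}-E{\bf v})^l$, where ${\bf v}$ is the mean baryon velocity. Through second chiral order, the direct Born graph and the contact terms have no $D$ wave. Keeping the $1/M$ terms that can produce one, the crossed graph is proportional to
\[
\frac{g_A^2}{f_\pi^2}\sum_{n=N,\Delta}X^{la}P_nX^{pb}\;
\frac{({\bf k}+E{\bf k}'/M)^l\,({\bf k}'+E'{\bf k}/M)^p}{D_n+{\bf k}\cdot{\bf k}'/M}.
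\]
Here $P_n$ projects on the intermediate baryon and $D_n=E'+M_n-M_N$. Expand to first order in $1/M$, average over the direction of the $S$-wave pion, and take the traceless part in the other momentum. The result is
\begin{eqnarray}
m^\uparrow&=&k'^2\sum_nw_n\Big(\frac{E}{D_n}-\frac{k^2}{3D_n^2}\Big),\nonumber\\
m^\downarrow&=&k^2\sum_nw_n\Big(\frac{E'}{D_n}-\frac{k'^2}{3D_n^2}\Big).
\end{eqnarray}
For each isospin, the same weights $w_n\propto g_A^2/(f_\pi^2M)=O(N_c^0)$ occur in both lines. Their sum is proportional to the $N\to\Delta$ element of $X^{(2)}$ and is nonzero. Now $E'=E-\delta$ and $k'^2=k^2-2E\delta$ up to $O(1/N_c^2)$, so
\begin{equation}
\frac{m^\uparrow_{2I}}{m^\downarrow_{2I}}=1-E\delta\left(\frac{2}{k^2}-\frac{1}{3E^2-k^2}\right)+O(1/N_c^2). \label{born}
\end{equation}
The $O(1/N_c)$ term never vanishes, since $k\le E$. Both earlier relations thus fail at the lowest chiral order at which these waves appear. The violation is the same for the two isospins, as Eq.~(\ref{SD}) requires.

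\item {\bf $\bm\eta$, $\bm\omega$, and isoscalar pion pairs}: For $i'=0$ one has $R'=I$, $K=j'$, and $U=1$. Equation~(\ref{proj}) then contains only $N$ and $\Delta$ final states. For $P$-wave $\eta$ production, with the $\eta$ phase opposite to that of Ref.~\cite{KL},
\begin{equation}
\tau_1^{\eta}=\frac{2}{3\sqrt6}\Big(5P_{11}^{\eta N}-5P_{13}^{\eta N}-P_{31}^{\eta\Delta}-\sqrt{10}\,P_{33}^{\eta\Delta}\Big)+O(1/N_c^2).
\end{equation}
Nonresonant production is covered as well. For a pion pair with $i'=j'=0$, the combination $(5P_{11}-2\sqrt2\,P_{33})/\sqrt3$ equals the $K=0$ reduced amplitude up to relative $O(1/N_c^2)$.

\item {\bf $\bm\rho$ and other states with $\bm{i'\ge1}$}: Equations~(\ref{master}) and (\ref{proj}) still hold. The projection is measurable when angular momentum excludes $R'\ge\frac52$, as it does for $L=0$ and $j'=1$. In general it requires an unphysical final baryon, and we do not obtain a measurable projection.

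\item {\bf Branching ratios}: Every gold-plated relation involves both isospins. The $1/N_c$ corrections to the waves of any one $(I,J)$ are therefore unconstrained by linear relations, and their ability to fit one resonance~\cite{KL} tests only their size. A whole multiplet is constrained. Integrating around its poles shows that the residues obey Eq.~(\ref{G1}), and that they make the right side of Eq.~(\ref{filter}) vanish for each $K\neq K_0$. For $K_0=0$ only $P_{11}$ and $P_{33}$ resonate, and their residues $r$ satisfy
\begin{equation}
r_{11}^{\pi\Delta}=\frac{3r_{11}^{\pi N}-2r_{33}^{\pi N}}{\sqrt2},\qquad
r_{33}^{\pi\Delta}=\frac{r_{11}^{\pi N}+2r_{33}^{\pi N}}{2\sqrt2},
\end{equation}
up to $O(1/N_c^2)$. This case serves as a check: it is the pattern produced by the two operators used for Roper decays in Ref.~\cite{GS}.

\end{enumerate}

\section{Discussion and Conclusions}\label{concl}

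The $1/N_c$ corrections remove almost all of the leading-order relations among measurable waves. They do not remove the ability to measure $K$. For single-pion and isoscalar meson final states, nucleon-target data determine the reduced amplitudes $\tau_K$ through $O(1/N_c)$, and resonances of other $K$ enter these amplitudes only at $O(1/N_c^2)$. This improves the identification proposed in Ref.~\cite{KL} by one order, for all spins.

Our treatment differs from Refs.~\cite{CDNL,KL2} in resolving the $O(1/N_c)$ terms with $I_t=J_t$ and in tracking the energy at which channels are compared. Reference~\cite{CDNL} found that its two mixed-wave relations describe the data better than other leading-order relations do. That observation is unaffected, but in view of Eq.~(\ref{born}) it needs a dynamical explanation.

Several of our tools have precedents. Evaluation at $g=1$ is the method of induced representations that underlies Refs.~\cite{MP,DJM}. Commutators like those of Eq.~(\ref{comm}) appear in operator analyses of resonance decays~\cite{GS}, which assume definite SU(4)$\times$O(3) multiplets. Corrections to the scattering relations in soliton models were considered in Ref.~\cite{AOM}, and the rotational splitting of $K$ multiplets in Ref.~\cite{DPV}. The $\gamma$ term of Eq.~(\ref{master}) is the analog of Coriolis band mixing in nuclei~\cite{BM}, and energy shifts like Eq.~(\ref{shift}) are used in electron-molecule scattering~\cite{Nesbet}.

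An experimental application requires all four unmixed $\pi\Delta$ waves for a given $L$, with their phases, over an energy range wider than $\delta$. With those in hand, Eq.~(\ref{G1}) would measure the size of the neglected terms, and Eq.~(\ref{filter}) would show whether the observed resonances sort themselves by $K$.

\begin{thebibliography}{99}

\bibitem{HEHW} A.~Hayashi, G.~Eckart, G.~Holzwarth, and H.~Walliser, Phys.\ Lett.\ B {\bf 147}, 5 (1984).

\bibitem{MP} M.P.~Mattis and M.E.~Peskin, Phys.\ Rev.\ D {\bf 32}, 58 (1985); M.P.~Mattis, Phys.\ Rev.\ Lett.\ {\bf 56}, 1103 (1986).

\bibitem{MM} M.P.~Mattis and M.~Mukerjee, Phys.\ Rev.\ Lett.\ {\bf 61}, 1344 (1988); M.P.~Mattis and E.~Braaten, Phys.\ Rev.\ D {\bf 39}, 2737 (1989).

\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ {\bf B160}, 57 (1979).

\bibitem{DJM} R.F.~Dashen, E.~Jenkins, and A.V.~Manohar, Phys.\ Rev.\ D {\bf 49}, 4713 (1994); {\bf 51}, 3697 (1995).

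\bibitem{KM} D.B.~Kaplan and A.V.~Manohar, Phys.\ Rev.\ C {\bf 56}, 76 (1997).

\bibitem{CL} T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ Lett.\ {\bf 91}, 012001 (2003); Phys.\ Rev.\ D {\bf 67}, 096008 (2003); {\bf 68}, 056003 (2003).

\bibitem{KL} H.J.~Kwee and R.F.~Lebed, ``$\pi N\to$ Multi-$\pi N$ Scattering in the $1/N_c$ Expansion,'' hep-ph/0611035.

\bibitem{CLdec} T.D.~Cohen and R.F.~Lebed, hep-ph/0604175.

\bibitem{CDNL} T.D.~Cohen, D.C.~Dakin, A.~Nellore, and R.F.~Lebed, Phys.\ Rev.\ D {\bf 70}, 056004 (2004), hep-ph/0403125.

\bibitem{KL2} H.J.~Kwee and R.F.~Lebed, ``$1/N_c$ Corrections in Meson-Baryon Scattering,'' hep-ph/0612267.

\bibitem{LL} C.S.~Lam and K.F.~Liu, Phys.\ Rev.\ Lett.\ {\bf 79}, 597 (1997).

\bibitem{GWW} J.L.~Goity, C.~Weiss, and C.~Willemyns, arXiv:2303.12681, Appendix A.

\bibitem{Edmonds} A.R.~Edmonds, {\it Angular Momentum in Quantum Mechanics} (Princeton University Press, Princeton, 1996).

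\bibitem{GS} J.L.~Goity and N.N.~Scoccola, hep-ph/0504101.

\bibitem{AOM} R.D.~Amado, M.~Oka, and M.P.~Mattis, Phys.\ Rev.\ D {\bf 40}, 3622 (1989).

\bibitem{DPV} D.~Diakonov, V.~Petrov, and A.A.~Vladimirov, arXiv:1308.0947.

\bibitem{BM} A.~Bohr and B.R.~Mottelson, {\it Nuclear Structure}, Vol.~II (Benjamin, Reading, 1975).

\bibitem{Nesbet} R.K.~Nesbet, Phys.\ Rev.\ A {\bf 19}, 551 (1979).

\end{thebibliography}
\end{document}
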